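\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Sharp Rule of Signs and the Classification of Replica Symmetry Breaking for Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which forms of Replica Symmetry Breaking occur in spherical mixed $p$-spin glasses with a given number of interactions. A set with $k$ gaps has the topological type of the support of the Parisi measure of a model with at most $n$ terms if and only if $k$, plus one for each end of the set that lies in an interval, is at most $n$. Every such type fills an open region of the phase diagram, and the degrees can be fixed in advance. The upper bound comes from a rule of signs that reads the possible types off the Tur\'an determinants of the coefficients of the model. The rule holds at every temperature and external field, applies to infinite mixtures, and is sharp for every finite sign pattern. We also show that every finite union of points and closed intervals in $[0,1)$ is the support of a Parisi measure.
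\end{abstract}

\maketitle

\section{Introduction}

The phase of a mean field spin glass is recorded by the support of its Parisi measure. For spherical models this measure solves an explicit convex problem, so one can hope to list all of the phases that a class of Hamiltonians can produce. In this paper, we give such a list.

A \emph{model} is a non-zero series $\xi(t)=\sum_{p\geq2}\gamma_pt^p$ with $\gamma_p\geq0$ and radius of convergence larger than $1$. The inverse temperature is absorbed into $\xi$, and $h\geq0$ is the external field. For $\mu\in\Pr([0,1])$, let $\phi_\mu(t)=\int_t^1\mu([0,s])\,ds$. The \emph{Parisi measure} is the unique minimizer of the Crisanti-Sommers functional
\[
\mathcal{P}_{\xi,h}(\mu)=\frac12\left(\int_0^1\xi''\phi_\mu\,ds+\int_0^1\Big(\frac1{\phi_\mu}-\frac1{1-s}\Big)ds+h^2\phi_\mu(0)\right).
\]
The minimum is the limiting free energy of the spherical spin glass with covariance $\xi$ and field $h$ \cite{CriSom,Tal06,Chen}.

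Suppose that a compact subset of $\R$ has $k+1$ connected components, and so $k$ \emph{gaps}. Its \emph{type} is the word $w=w_0\cdots w_k$ that lists the components from left to right, with $\sP$ for a point and $\sI$ for a non-trivial interval. The type of a measure is that of its support. Thus Replica Symmetry (RS) is the type $\sP$, and $k$-step Replica Symmetry Breaking ($k$RSB) is the type $\sP^{k+1}$. Every word containing $\sI$ is a form of full RSB.

The first general restriction on the type is due to Jagannath and Tobasco \cite{JT}, and is in terms of
\[
\fd=\Big(\frac1{\sqrt{\xi''}}\Big)''.
\]
Extending an argument of Talagrand \cite{Tal06}, they showed that each component of $\{\fd>0\}$ carries at most two points of the support, and each component of $\{\fd\leq0\}$ at most one point or interval. Later work on the spherical model has concentrated on zero temperature with $h=0$. In that setting, Auffinger and Zeng \cite{AZeng} found 2RSB, and Auffinger and Zhou \cite{AZhou} classified the models with two terms, confirming predictions of Crisanti and Leuzzi \cite{CL}. Zhou \cite{Zhou} showed there that a model with $n$ terms, all of degree at least $3$, has at most $n$ gaps. She also gave examples with $n=3$, and predicted that for general $n$ the components between the gaps can be points or intervals in any combination. Recently, Aronow and Lopatto \cite{AL} constructed $k$RSB for every $k$ in Ising-spin models. According to their survey, exact finite-step results for spherical models had reached 3RSB at zero temperature and 1RSB at positive temperature.

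We begin with a stronger rule of signs. We then show that it cannot be improved, whether the complexity of a model is measured by its number of terms, its degree, or its sign pattern.

\subsection{The rule of signs}

A function \emph{takes} the word $s_1\cdots s_m$, $s_i\in\{+,-\}$, if it has the strict sign $s_i$ at $t_i$ for some points $t_1<\dots<t_m$. By a \emph{subword} we mean a subsequence, not necessarily consecutive.

To a type $w$ we attach an alternating word $\sigma(w)$. Going from left to right, write $-$ for each component and $+$ for each gap. Then erase the letter of the first component if it is a point, and likewise for the last. For example, $\sigma(\sP)$ is empty, $\sigma(\sI)=(-)$, $\sigma(\sI\sP)=(-,+)$, and $\sigma(\sP\sP\sP)=\sigma(\sP\sI\sP)=(+,-,+)$.

To a model we attach a word as follows. Let
\[
b_p=p\gamma_p,\qquad \Delta_p=b_p^2-b_{p-1}b_{p+1}\quad(p\geq3).
\]
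Let $e_p$ be the sign of $\Delta_p$, except that we set $e_p=-$ when $b_{p-1}>0=b_p$ and $p<\deg\xi\leq\infty$. Let $\fe(\xi)$ be the word $e_3e_4\cdots$ with its zeros deleted.

\begin{thm}[Rule of Signs]\label{thm:signs}
Suppose that $\fd\not\equiv0$, and let $h\geq0$.
\begin{enumerate}
\item The support of the Parisi measure has finitely many components. If $w$ is its type, then $\fd$ takes $\sigma(w)$ on $(0,1)$.
\item Every alternating word that $\fd$ takes on $(0,1)$ is a subword of $\fe(\xi)$.
\end{enumerate}
In particular, $\sigma(w)$ is a subword of $\fe(\xi)$.
\end{thm}

\begin{rem}
We have $\fd\equiv0$ exactly when $(b_p)$ is geometric, which includes the pure $2$-spin model. In this case there are at most two atoms \cite{JT}, and the pure $2$-spin model is RS (see Remark \ref{rem:2spin}).
\end{rem}

If $\{\fd>0\}$ has $m$ components, the bound of \cite{JT} allows the support to have $3m+1$ components, while (1) allows $m+1$. Part (2) removes the need to locate the roots of $\fd$. Define
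\[
N(w)=k+\one_{\{w_0=\sI\}}+\one_{\{w_k=\sI\}}\qquad\text{for }w=w_0\cdots w_k.
\]

\begin{cor}\label{cor:bounds}
The following hold at every temperature and field.
\begin{enumerate}
\item If $(b_p)$ is log-concave without internal zeros, the model is RS or 1RSB.
\item If $(b_p)$ is log-convex and not geometric, the support is connected.
\item If $\xi$ has $n$ non-zero terms, then $N(w)\leq n$.
\end{enumerate}
\end{cor}

\begin{proof}
By the remark, we may assume that $\fd\not\equiv0$. The word $\fe(\xi)$ contains no $-$ in case (1) and no $+$ in case (2). In case (3), each $+$ of $\fe(\xi)$ occurs at an index $p\geq3$ with $\gamma_p>0$. The last letter is $+$, and so is the first unless $\gamma_2>0$. Hence each $+$ of $\sigma(w)$ accounts for a term of $\xi$, and an initial or final $-$ accounts for one more.
\end{proof}

The bound $k\leq n$ at zero temperature, for $h=0$ and $\gamma_2=0$, is the theorem of Zhou mentioned above. Theorem \ref{thm:signs} can give much more than a count of terms. For instance, $\beta^2(t^2+\dots+t^D)$ is at most 1RSB for all $D$, $\beta$ and $h$.

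\subsection{The classification of RSB}

Our main result is the converse of Corollary \ref{cor:bounds}(3).

\begin{thm}[Classification]\label{thm:class}
A type $w$ is the type of the Parisi measure of a model with at most $n$ terms if and only if $N(w)\leq n$.

More precisely, let $p_1\in\{2,3,4\}$, and choose $p_2<p_3<\cdots$ successively, each larger than a threshold that depends only on the preceding degrees. Let $n\geq1$, and let $w$ be any type with $N(w)\leq n$ that begins with $\sI$ if $p_1=2$ and with $\sP$ otherwise. Then there are a non-empty open set $\mathcal{O}\subset(0,\infty)^n$ and $h_0>0$ such that the Parisi measure of $\sum_{j\le n}a_jt^{p_j}$ has type $w$ for all $a\in\mathcal{O}$ and $h\in[0,h_0]$.
\end{thm}

For $n\geq2$ there are thus exactly $9\cdot2^{n-2}-2$ types. The seven types for $n=2$ are $\sP$, $\sI$, $\sP\sP$, $\sI\sP$, $\sP\sI$, $\sP\sP\sP$ and $\sP\sI\sP$, in agreement with \cite{AZhou}. The types with $n$ gaps are $n$RSB and $2^{n-1}-1$ forms of full RSB. All of these appear in the phase diagram of a single family with $n$ terms, whose degrees may be taken even. This proves the prediction of \cite{Zhou}. (The count is printed there as $2^n-1$, but the three examples given for $n=3$ match $2^{n-1}-1$.)

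The proof adds one term of high degree at a time. This separation of scales was used by Talagrand \cite{Tal00} and by Aronow and Lopatto \cite{AL}. The new point is to control whether each step produces a point or an interval, and to keep both options open for all later steps.

\subsection{Sharpness of the rule of signs}

Like the rule of Descartes, Theorem \ref{thm:signs} extracts everything that the signs contain.

\begin{thm}\label{thm:pattern}
Let $D\geq3$ and $s_3,\dots,s_D\in\{+,-\}$ with $s_D=+$. Consider the models of degree $D$ with $\gamma_2,\dots,\gamma_D>0$ and $e_p=s_p$ for $3\leq p\leq D$. A type $w$ occurs for one of them, with some $h>0$, if and only if $\sigma(w)$ is a subword of $s_3\cdots s_D$. It occurs with $h=0$ if and only if, in addition, $s_3=-$ when $w_0=\sI$.
\end{thm}

\begin{cor}
The least degree of a model that has a Parisi measure of type $w\neq\sP$ is $2k+1+\one_{\{w_0=\sI\}}+2\cdot\one_{\{w_k=\sI\}}$. In particular, $k$RSB first occurs in degree $2k+1$.
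\end{cor}

\begin{proof}
In degree $D$, the word $\fe(\xi)$ has at most $D-2$ letters and ends with $+$. Apply Theorems \ref{thm:signs} and \ref{thm:pattern} to the shortest word that ends with $+$ and contains $\sigma(w)$.
\end{proof}

If the model is unrestricted, one can prescribe the support itself.

\begin{thm}\label{thm:support}
A non-empty set $K$ is the support of a Parisi measure if and only if it is a finite union of points and closed intervals in $[0,1)$. The model may be taken polynomial, with $h=0$ if $0\in K$.
\end{thm}

\subsection{Some remarks on zero temperature}

At zero temperature the order parameter is a measure $\nu=a(s)ds+\Delta\delta_1$, where $a\geq0$ is non-decreasing and $\Delta>0$. Write $a(s)=\pi([0,s])$ and $\phi(s)=\nu([s,1])$. By \cite[Theorem 2]{ChenSen}, $\nu$ is optimal if and only if there is a function $g\geq0$ with
\[
g''=\phi^{-2}-\xi'',\qquad g'(0)=-h^2,\qquad g(1)=g'(1)=0,
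\]
such that $\pi$ is carried by $\{g=0\}$. Define the type of $\nu$ to be that of $\supp\pi\cup\{1\}$. Our proof of Theorem \ref{thm:signs} uses nothing but these relations, so it applies unchanged.

Conversely, let $\mu$ be a Parisi measure with $\omega=\max\supp\mu>0$, and let $g$ be as in \eqref{eq:opt} below. Then $\phi_\mu(\omega t)/\omega$ and $g(\omega t)$ satisfy these relations for the model $\xi(\omega t)$ and the field $h\sqrt\omega$. Hence each of our examples of type $w\neq\sP$ gives a zero temperature example with the same type, degrees and signs.

\subsection{Some open questions}

The thresholds in Theorem \ref{thm:class} come from a compactness argument and are not explicit. Some separation of the degrees is needed, already for $n=2$ \cite{AZhou}.

\begin{quest}
Does the second part of Theorem \ref{thm:class} hold whenever $p_{j+1}\geq Cp_j$ for all $j$, with $C$ a large absolute constant?
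\end{quest}

\begin{quest}
Is the number of gaps bounded by the number of terms for Ising-spin models?
\end{quest}

\section{Proof of the rule of signs}

We use the following form of the duality theorem of \cite[Theorem 1.1 and Proposition 1.2]{JT}; see also \cite[Proposition 2.1]{Tal06}. A measure $\mu$ is the Parisi measure if and only if there is $g\in C^2([0,1))$ with
\begin{equation}\label{eq:opt}
g\geq0,\qquad g''=\phi_\mu^{-2}-\xi'',\qquad g'(0)=-h^2,\qquad \mu(\{g=0\})=1.
\end{equation}
In that case $\supp\mu\subset[0,1)$. In the notation of \cite{JT}, $g=\eta-\xi$.

It is useful to localize these conditions. Let $J=[\alpha,\omega]$. Call $F$ \emph{admissible} if it is real analytic near $J$, non-negative on $J$, and $F'>0$ on $(\alpha,\omega)$. We always write $\psi=F^{-1/2}$. A \emph{solution} for $F$ on $J$ is a triple $(\phi,g,S)$ such that
\begin{itemize}
\item $\phi:J\to(0,\infty)$ is continuous and concave;
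\item $g\in C^2(J)$, $g\geq0$, $g''=\phi^{-2}-F$, and $g'=0$ on $\{g=0\}$;
\item $S\subset\{g=0\}$ is closed, and $\phi$ is affine on each component of $J\setminus S$.
\end{itemize}
Unless $\xi$ is the pure $2$-spin model, $(\phi_\mu,g,\supp\mu)$ is a solution for $\xi''$ on $[0,t]$ whenever $\max\supp\mu<t<1$. For any solution, $g''$ has the sign of $\psi-\phi$, and $g''\geq0$ at the zeros of $g$. On an interval of zeros, $\phi=\psi$.

\begin{lem}\label{lem:gap}
Let $a<b$ be zeros of $g$. Suppose that on $[a,b]$ the function $\phi$ is affine with slope $m$, and $g\not\equiv0$. Then there are $a<u<v<b$ with $\psi'(u)<m<\psi'(v)$. In particular, $\psi''>0$ somewhere in $(a,b)$.
\end{lem}

\begin{proof}
The derivative $g'$ vanishes at $a$ and $b$. It is positive somewhere before a maximum point of $g$, and negative somewhere after it. So $g''$, and hence $\psi-\phi$, takes $(+,-,+)$ on $(a,b)$. Apply the mean value theorem to $\psi-\phi$.
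\end{proof}

\begin{rem}\label{rem:2spin}
For the pure $2$-spin model, $g''$ is strictly increasing to the right of $\min\supp\mu$. It can then neither take $(+,-,+)$ nor vanish on an interval, so the support is a point.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:signs}(1)]
Here $\psi''=\fd$. By analyticity, $\psi$ is not affine on any interval, so Lemma \ref{lem:gap} applies to every gap of the support. Take any $k$ gaps, in increasing order, with slopes $m_i$ and points $u_i<v_i$ as in the lemma. Since $\phi_\mu$ is concave,
\[
\psi'(u_i)<m_i<\psi'(v_i),\qquad \psi'(u_{i+1})<m_{i+1}\leq m_i<\psi'(v_i).
\]
Thus $\fd>0$ somewhere in each $(u_i,v_i)$, and $\fd<0$ somewhere in each $(v_i,u_{i+1})$. Now $\fd$ has the sign of $3(\xi''')^2-2\xi''\xi''''$, which has finitely many zeros in $[0,1]$. So there are finitely many gaps, and we may take all of them.

If the first or last component is an interval, then $\psi=\phi_\mu$ is concave on it, so $\fd<0$ at one of its interior points. This supplies the remaining letters of $\sigma(w)$.
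\end{proof}

For the second part, define
\[
W_p=p\,\big(\xi^{(p)}\big)^2-(p-1)\,\xi^{(p-1)}\xi^{(p+1)},\qquad p\geq3.
\]
Then $\fd=W_3/(4(\xi'')^{5/2})$ and $W_p(0)=p!\,(p-1)!\,\Delta_p$. Expanding both sides shows that
\begin{equation}\label{eq:syl}
p\,\xi^{(p)}W_p'=(p+1)\,\xi^{(p+1)}W_p+(p-1)\,\xi^{(p-1)}W_{p+1}.
\end{equation}
Identities of this kind are the basis of Sylvester's proof of Newton's rule for imaginary roots \cite{Syl}.

\begin{proof}[Proof of Theorem \ref{thm:signs}(2)]
Let $3\leq p<\deg\xi$, and set $u=W_p\cdot(\xi^{(p)})^{-(p+1)/p}$ on $(0,1)$. By \eqref{eq:syl}, $u'$ has the sign of $W_{p+1}$.

We claim that $u(0+)$ has the sign $e_p$. This is clear if $b_p>0$. Otherwise $\xi^{(p)}$ vanishes at $0$ to some order $j\geq1$. If $b_{p-1}>0$, then $W_p\sim-Ct^{j-1}$ with $C>0$, and $u(0+)=-\infty$. If $b_{p-1}=0$, then $W_p=O(t^{2j})$ and $u(0+)=0$. This proves the claim.

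Suppose that $W_p$ takes an alternating word $s_1\cdots s_m$. By the mean value theorem, $u'$ takes $s_2\cdots s_m$ between the corresponding points. If $s_1\neq e_p$, then $u'$ also has the sign $s_1$ somewhere before the first of them. Hence
\begin{equation}\label{eq:step}
W_{p+1}\text{ takes }s_1\cdots s_m,\quad\text{or}\quad s_1=e_p\text{ and }W_{p+1}\text{ takes }s_2\cdots s_m.
\end{equation}
If $\xi$ has finite degree $D$, then $W_D$ is a positive constant and $e_D=+$. Iterating \eqref{eq:step} from $p=3$ gives the result.

Now let $\deg\xi=\infty$. It suffices to find models $\xi_D\to\xi$ in $C^4([0,1])$ for which the result holds, and such that $\fe(\xi_D)$ is an initial segment of $\fe(\xi)$. If $e_D=+$ for infinitely many $D$, we truncate $\xi$ at these degrees.

Otherwise, $b_p>0$ and $\Delta_p\leq0$ for all large $p$. The ratios $r_D=b_D/b_{D-1}$ are then eventually non-decreasing, with limit less than $1$. Define $\xi_D$ by replacing $b_p$ with $b_Dr_D^{p-D}\leq b_p$ for $p>D$. In terms of its own coefficients, this model satisfies $\xi_D^{(p)}=(p-1)!\,b_p(1-r_Dt)^{-p}$ for $p\geq D-1$. So its function $W_D$ vanishes identically, and \eqref{eq:step} gives the result for $\xi_D$. Its word is $e_3\cdots e_{D-1}$, with zeros deleted.
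\end{proof}

\section{Profiles}

All of our examples are built from solutions of the following kind. A \emph{profile} for $F$ on $J=[\alpha,\omega]$ is a solution with
\[
S=\{\alpha,\omega\}\cup\supp\phi''.
\]
Its type is that of $S$, and we often denote it by $\phi$ alone. Profiles are preserved by increasing affine changes of variable, by the scaling $(F,\phi)\mapsto(cF,c^{-1/2}\phi)$, and by restriction to the interval between two zeros of $g$. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:profile}
Every admissible $F$ has a unique profile $\phi$ on $J$.
\begin{enumerate}
\item Almost every value of $\phi'$ is a value of $\psi'$ on $(\alpha,\omega)$. In particular, $\phi$ is strictly decreasing.
\item If $F_j\to F$ in $L^1(J)$, with $F_j$ admissible, then $\phi_j\to\phi$ uniformly on compact subsets of $[\alpha,\omega)$, and each point of $S$ is a limit of points of $S_j$.
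\item If moreover $F>0$ on $J$ and $F_j\to F$ in $C^1(J)$, then $\phi_j\to\phi$ uniformly on $J$.
\end{enumerate}
\end{lem}

Since $g_j(\alpha)=g_j'(\alpha)=0$, we also have $g_j\to g$ in $C^2$ on any interval $[\alpha,t]$ on which $F_j$ and $\phi_j$ converge uniformly.

We will repeatedly use an elementary fact to build gaps. Let $u\not\equiv0$ be continuous on $[a,b]$, with finitely many zeros, and orthogonal to the affine functions. Then $u$ changes sign at least twice. Suppose that its signs are exactly $(+,-,+)$, and let $g''=u$ with $g(a)=g'(a)=0$. Then $g(b)=g'(b)=0$, and $g'$ is first positive and then negative. Hence $g>0$ on $(a,b)$.

The following lemma turns a profile into a Parisi measure.

\begin{lem}\label{lem:transfer}
Let $\xi$ be a polynomial model of degree at least $3$, and let $\phi$ be the profile of $\xi''$ on $[\alpha,\omega]\subset[0,\infty)$. Let $\lambda>\omega$ be such that $M=\phi(\omega)/(\lambda-\omega)$ exceeds $-\phi'(\omega-)$ and $\max_{[\omega,\lambda]}(-\psi')$; this holds for all $\lambda$ close to $\omega$. Then the Parisi measure of the model $M^2\xi(\lambda t)$, with a suitable field $h$, has support $S/\lambda$. We have $h=0$ if and only if $\alpha=0$.
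\end{lem}

\begin{proof}
Extend $\phi$ by a constant to $[0,\alpha]$, and with slope $-M$ to $[\omega,\lambda]$. The extension is concave and vanishes at $\lambda$. Extend $g$ by solving $g''=\phi^{-2}-\xi''$. Since $g''\geq0$ at $\alpha$ and $\omega$, the monotonicity of $\xi''$ and the choice of $M$ give $g''>0$ on $[0,\alpha)\cup(\omega,\lambda)$. So $g>0$ there.

Now $\phi(\lambda t)/(M\lambda)=\phi_\mu(t)$ for a probability measure $\mu$. Its support is $S/\lambda$, because $\phi$ is strictly decreasing on $[\alpha,\omega]$ and has a corner at $\omega$. The function $M^2g(\lambda t)$ satisfies \eqref{eq:opt} with $h^2=M^2\lambda\int_0^\alpha g''$.
\end{proof}

Call a solution \emph{nondegenerate} if $S=\{g=0\}$, this set has finitely many components, $g''>0$ at those that are points, and $\psi''<0$ on those that are intervals.

\begin{lem}\label{lem:persist}
Let $(\phi_j,g_j,S_j)$ be solutions for $F_j$ on $J$, and let $(\phi,g,S)$ be a nondegenerate solution for $F$. Suppose that $F_j\to F$ and $g_j\to g$ in $C^2(J)$, and that each point of $S$ is a limit of points of $S_j$. Then for large $j$, the solution $(\phi_j,g_j,S_j)$ is nondegenerate and $S_j$ has the type of $S$.
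\end{lem}

\begin{proof}
Surround the components of $S$ by small, disjoint, relatively open intervals. For large $j$, we have $g_j>0$ outside of these, $g_j''>0$ on those around points, and $\psi_j''<0$ on the others.

A neighborhood of the first kind contains at most one zero of $g_j$, by strict convexity, and at least one point of $S_j$. In a neighborhood of the second kind, the zero set of $g_j$ is connected by Lemma \ref{lem:gap}, and it contains at least two points of $S_j$. It is therefore a non-trivial interval. On it, $\phi_j=\psi_j$ is strictly concave, so it is contained in $S_j$.
\end{proof}

\section{Proof of the classification}

For a profile on $[\alpha,\omega]$, call $\phi(\alpha)^{-2}$ its \emph{entrance value} and $\phi(\omega)^{-2}/F(\omega)$ its \emph{exit ratio}. Suppose that $\omega=1$ and $F(1)=1$. When a term $At^L$ is added to $F$, the sum at $t=1+x/L$ is close to
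\[
B(x)=1+Ae^x.
\]
We will see that the old exit ratio becomes the entrance value of a profile for $B$. So we need a set of ratios from which both a point and an interval can be produced without leaving the set. We take
\[
U=(1.02,\,1.03)\cup(1.3,\,1.8).
\]

\begin{lem}\label{lem:block}
Let $\rho\in U$ and $\sX\in\{\sP,\sI\}$. There are $A>0$ and $x_1<0$ such that the profile of $B$ on $[x_1,0]$ is nondegenerate, has type $\sX\sP$, has entrance value $\rho$, and has exit ratio in $U$.
\end{lem}

The proof is an explicit computation, which we defer to the end of this section.

\begin{lem}\label{lem:entrance}
The profiles of $B$ on $[x_1,0]$ and $[x_2,0]$, where $x_1<x_2<0$, have different entrance values.
\end{lem}

\begin{proof}
Call them $\phi_1$ and $\phi_2$, and suppose that $\phi_1(x_1)=\phi_2(x_2)$. Extend $\phi_2$ by a constant to $[x_1,x_2]$, and extend $g_2\geq0$ as in Lemma \ref{lem:transfer}. Then $\phi_1-\phi_2$ vanishes at $x_1$. Integrating by parts twice,
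\[
\int_{x_1}^0(\phi_1^{-2}-\phi_2^{-2})(\phi_1-\phi_2)\,dx=-g_2(x_1)\phi_1'(x_1+)-\int g_1\,d\phi_2'-\int g_2\,d\phi_1'\geq0.
\]
The integrand on the left is non-positive, so $\phi_1=\phi_2$. This is impossible, as $\phi_1$ is strictly decreasing.
\end{proof}

\begin{prop}\label{prop:add}
Let $F$ be a non-constant polynomial with non-negative coefficients, and let $0\leq\alpha<1$. Suppose that the profile of $F$ on $[\alpha,1]$ is nondegenerate, of type $u\sP$ for some word $u$, with exit ratio in $U$. Let $\sX\in\{\sP,\sI\}$. Then there is $A>0$ such that, for all large integers $L$, the profile of $F_L=F+At^L$ on $[\alpha,1]$ is nondegenerate, of type $u\sX\sP$, with exit ratio in $U$.
\end{prop}

\begin{proof}
We may assume that $F(1)=1$, so that the exit ratio is $\rho=\phi(1)^{-2}$. Take $A$ and $x_1$ from Lemma \ref{lem:block}. The profile in that lemma satisfies $\int_{x_1}^0g''=0$ and is decreasing, so $\rho<1+A$. Let $(\phi_L,g_L,S_L)$ be the profile of $F_L$, and fix $t_0$ in the last gap of $S$.

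We have $F_L\to F$ in $L^1([\alpha,1])$, and in $C^2$ on compact subsets of $[\alpha,1)$. By Lemmas \ref{lem:profile} and \ref{lem:persist}, the restriction of $(\phi_L,g_L,S_L)$ to $[\alpha,t_0]$ is nondegenerate of type $u$ for large $L$.

Let $q_L$ be the first zero of $g_L$ in $[t_0,1]$. Since $g>0$ on $[t_0,1)$, we have $q_L\to1$. Since $\phi_L$ is affine on $[t_0,q_L]$, its slope there stays bounded and $\phi_L(q_L)^{-2}\to\rho$. As $\phi_L$ is decreasing, for large $L$ we have
\[
0=\int_{q_L}^1g_L''\geq\frac{\rho-1}2\,(1-q_L)-\frac AL.
\]
Thus $x_L=L(q_L-1)$ is bounded. Let $x_*$ be a limit point. The inequality $g_L''(q_L)\geq0$ gives $\rho\geq1+Ae^{x_*}$, so $x_*<0$.

The function $\phi_L(1+x/L)$ is the profile of $F_L(1+x/L)$ on $[x_L,0]$, and $F_L(1+x/L)\to B(x)$ in $C^2_{\rm loc}$. We apply Lemma \ref{lem:profile}(3) after mapping $[x_L,0]$ affinely onto a fixed interval. Along a subsequence, these profiles converge uniformly to the profile of $B$ on $[x_*,0]$, which therefore has entrance value $\rho$. Lemma \ref{lem:entrance} gives $x_*=x_1$, so $x_L\to x_1$. By Lemma \ref{lem:persist}, the restriction of $\phi_L$ to $[q_L,1]$ is nondegenerate of type $\sX\sP$ for large $L$. Its exit ratio lies in the open set $U$.

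Finally, by Lemma \ref{lem:profile}(1), the slopes of $\phi_L$ on $[q_L,1]$ are at most $-cL$ for some $c>0$. So $\phi_L$ has a corner at $q_L$, and $q_L\in S_L$. Joining the two pieces gives the result.
\end{proof}

To start the induction, we use the affine functions
\[
\Phi_Z(s)=Z^{-1/2}\big(Z-(Z-1)s\big),\qquad Z>1.
\]
They satisfy $\Phi_Z(0)^{-2}=1/Z$, $\Phi_Z(1)^{-2}=Z$, and
\begin{equation}\label{eq:moments}
\int_0^1\Phi_Z^{-2}\,ds=1,\qquad\int_0^1(1-s)\Phi_Z^{-2}\,ds=H(Z):=\frac{Z\log Z-Z+1}{(Z-1)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Necessity is Corollary \ref{cor:bounds}(3). The type $\sP$ occurs whenever $\xi''(1)<1$, since $g$ is then strictly convex. We construct the other types in four steps.

\emph{Step 1: the first gap.} Let $p=p_1\in\{3,4\}$ and $F=(p-1)t^{p-2}$ on $[0,1]$. If $H(Z)=1/p$, then $\Phi_Z^{-2}-F$ is orthogonal to the affine functions by \eqref{eq:moments}. The function $\psi-\Phi_Z$ is strictly convex and changes sign at least twice. So its signs are $(+,-,+)$, and $g''>0$ at both endpoints. Hence $\Phi_Z$ is a nondegenerate profile of type $\sP\sP$, with exit ratio $Z/(p-1)$. We have
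\[
H(2.6)>0.345>\tfrac13>0.324>H(3),\qquad H(5)>0.252>\tfrac14>0.244>H(5.4).
\]
So in both cases there is such a $Z$, with exit ratio in $(1.3,1.8)$.

Now let $p_1=2$. Apply Lemma \ref{lem:block} with $\rho=1.5$ and $\sX=\sI$. Set $F=1+At^L$ and $\alpha=1+x_1/L$, where $L=p_2-2\geq4$. By Lemmas \ref{lem:profile} and \ref{lem:persist}, for large $L$ the profile of $F$ on $[\alpha,1]$ is nondegenerate, of type $\sI\sP$, with exit ratio in $U$. Since $B(x_1)=1.5$, we also have
\begin{equation}\label{eq:small}
F(\alpha)<2F(0).
\end{equation}

\emph{Step 2: the other gaps.} Passing from $u\sP$ to $u\sX\sP$ raises $N$ by one. There are finitely many types for each value of $N$, so one threshold for $p_{j+1}$ serves all types with $N=j$. We apply Proposition \ref{prop:add} inductively. For every $w\neq\sP$ that ends with $\sP$ and has the required first letter, we obtain a model with degrees $p_1,\dots,p_{N(w)}$ and a nondegenerate profile of type $w$. If $p_1=2$, then \eqref{eq:small} persists once the thresholds are large enough.

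If $w$ ends with $\sI$, then $N(w\sP)=N(w)$. We take the profile of type $w\sP$ and restrict it so as to remove its last gap.

\emph{Step 3: removing the field.} If $p_1\geq3$, then $\alpha=0$ already. If $p_1=2$, write $F=F(0)+R$. All exponents in $R$ are at least $4$, so the Cauchy-Schwarz inequality gives $3(R')^2\leq4RR''$. Hence
\begin{equation}\label{eq:CS}
3(F')^2-2FF''\leq2R''\,\big(R-F(0)\big)<0\quad\text{on }(0,\alpha],
\end{equation}
by \eqref{eq:small}. Thus $\psi$ is strictly concave on $[0,\alpha]$. Setting $\phi=\psi$ there extends the first interval of the profile to $0$. In either case, Lemma \ref{lem:transfer} gives a model $\xi$ with the same degrees whose Parisi measure $\mu$ at $h=0$ has type $w$.

\emph{Step 4: openness.} Let $\xi_j\to\xi$ be models with degrees among $p_1,\dots,p_n$, and let $h_j\to0$. It suffices to show that their Parisi measures $\mu_j$ have type $w$ for large $j$.

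The functionals $\mathcal{P}_{\xi_j,h_j}$ differ from $\mathcal{P}_{\xi,0}$ by uniformly small amounts. The latter is lower semi-continuous with a unique minimizer, so $\mu_j\to\mu$ weakly. By \eqref{eq:opt}, $g_j'\to g'$ in $C^1_{\rm loc}([0,1))$. Choose $t_1\in(\max\supp\mu,1)$ with $(1-t_1)^{-2}>\xi''(1)$. The proof of Lemma \ref{lem:transfer} shows that $g'(t_1)>0$. Since $\phi_{\mu_j}\leq1-t$, the function $g_j$ is strictly increasing on $[t_1,1)$ for large $j$. So $\supp\mu_j\subset[0,t_1]$ and $\min_{[0,t_1]}g_j=0$. It follows that $g_j\to g$ in $C^2([0,t_1])$.

If $p_1\geq3$, the limit is nondegenerate, and Lemma \ref{lem:persist} applies. If $p_1=2$, nondegeneracy fails only in that $\psi''(0)=0$. However, \eqref{eq:small} is an open condition, so \eqref{eq:CS} gives $\psi_j''<0$ on a fixed interval $(0,\alpha']$. This is all that the proof of Lemma \ref{lem:persist} requires.
\end{proof}

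Finally, we prove the lemma on which the induction rests.

\begin{proof}[Proof of Lemma \ref{lem:block}]
For $Z>1$ and $\ell>0$, define
\[
E=\frac{\ell}{e^\ell-1},\qquad G=\frac{1-E}{\ell},\qquad c=\frac{H(Z)-G}{\frac12-G},\qquad F(s)=c+(1-c)Ee^{\ell s}.
\]
Here $G=\int_0^1(1-s)Ee^{\ell s}\,ds$. Both $E$ and $G$ decrease with $\ell$, and $H(Z)<\frac12$, so $c$ increases with $\ell$. By \eqref{eq:moments}, $\Phi_Z^{-2}-F$ is orthogonal to the affine functions on $[0,1]$. Note also that $F(1)=F(0)+(1-c)\ell$.

Suppose that $0<c<1$. Then $F/c$ has the form $B(x)$ with $x=\ell(s-1)$. A direct computation shows that $\psi''$ has the sign of $B-3$, so it never takes $(+,-)$.

Suppose further that $ZF(0)\leq1$, that is, $f=\psi-\Phi_Z$ satisfies $f(0)\geq0$. Then $f$ cannot take $(-,+,-)$, as $f''$ would take $(+,-)$. Since $f$ changes sign at least twice, its signs are exactly $(+,-,+)$. For the same reason, $f(1)>0$. Thus $\Phi_Z$ is a profile with $g>0$ on $(0,1)$. As a profile for $B$, it has entrance value $1/(Zc)$ and exit ratio $Z/F(1)$.

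We use the following values, rounded to five places.
\[
\begin{array}{c|cc|cc|cc}
Z&2&2&15&15&8&8\\
\ell&1.98&1.99&9&9.1&5.5&6\\\hline
c&0.26706&0.27031&0.06383&0.06674&0.05873&0.09666\\
E&0.31717&0.31510&0.00111&0.00102&0.02257&0.01491
\end{array}
\]

\emph{Case 1: $\sX=\sP$ and $\rho\in(1.02,1.03)$.} Take $Z=15$. Since $1/(15\rho)\in(0.0647,0.0654)$, there is $\ell\in[9,9.1]$ with $c=1/(15\rho)$. Then
\[
ZF(0)\leq\frac1\rho+15E<0.9804+0.0168<1,
\]
so the profile is nondegenerate of type $\sP\sP$. Moreover $8.4<F(1)<8.6$, so the exit ratio lies in $(1.74,1.79)$.

\emph{Case 2: $\sX=\sP$ and $\rho\in(1.3,1.8)$.} Take $Z=8$. Since $1/(8\rho)\in(0.0694,0.0962)$, there is $\ell\in[5.5,6]$ with $c=1/(8\rho)$. Then $ZF(0)\leq1/\rho+8E<0.77+0.19<1$. Moreover $5<F(1)<5.8$, so the exit ratio lies in $(1.37,1.6)$.

\emph{Case 3: $\sX=\sI$.} Take $Z=2$. The table gives $F(0)<0.4996$ at $\ell=1.98$, and $F(0)>0.5002$ at $\ell=1.99$. Choose $\ell$ in between with $F(0)=\frac12$, so that $f(0)=0$. Then $0.267<c<0.2704$ and $1.944<F(1)<1.959$. So the exit ratio lies in $(1.02,1.03)$.

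At the left end of the gap, $B=1/(2c)\in(1.84,1.88)$. Hence $f$ is strictly concave near $0$. As it is positive just to the right of $0$, we have $f'(0)>0$. Since $1<\rho<1.8$, there is a point $x_1<-\ell$ with $B(x_1)=\rho$. Extend the profile to $[x_1,-\ell]$ by $B^{-1/2}$, which has negative second derivative there because $B<3$. The slope jumps down at $-\ell$ because $f'(0)>0$. The result is a nondegenerate profile of type $\sI\sP$ with entrance value $\rho$.
\end{proof}

\section{Proof of sharpness}

Theorems \ref{thm:pattern} and \ref{thm:support} are both proved by perturbing a model for which $\psi$ is affine. The linearized problem is solved by counting zeros.

Let $K\subset[0,\infty)$ be a compact set with $k\geq1$ gaps, whose type $w$ ends with $\sP$. Let $J$ be its convex hull, and let $d+1$ be the length of $\sigma(w)$. Fix integers $0\leq j_0<\dots<j_d$, with $j_0=0$ if $0$ lies in an interval of $K$. For $r\in\R^d$, set
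\[
R_r(y)=y^{j_d}+\sum_{i<d}r_iy^{j_i}.
\]

\begin{lem}\label{lem:prescribe}
Suppose that, for $r$ in any given bounded set and all small $\epsilon$, we have positive admissible functions $F_{\epsilon,r}$ on $J$ that depend continuously on $r$ in $C^2(J)$. Suppose that, for some $\delta_\epsilon\downarrow0$ and some positive function $\psi_0$,
\[
\psi_{\epsilon,r}\to\psi_0\qquad\text{and}\qquad\delta_\epsilon^{-1}\psi_{\epsilon,r}''\to R_r,
\]
uniformly on $J$ and for bounded $r$. Then for small $\epsilon$ there is $r(\epsilon)$ such that the profile of $F_{\epsilon,r(\epsilon)}$ has $S=K$. Moreover, $r(\epsilon)$ converges, and the signs of the coefficients of the limiting polynomial spell $\sigma(w)$.
\end{lem}

\begin{proof}
Call an endpoint of $J$ \emph{free} if it is an isolated point of $K$. If there are $m$ free points, then $d+m=2k$. Let $\tau\geq0$ and $z\in\R^m$. We consider continuous functions $f$ on $J$ such that
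\begin{equation}\label{eq:bc}
f=0\text{ on the intervals of }K,\quad f=z\text{ at the free points},\quad f=\tau\text{ at the other isolated points of }K.
\end{equation}

\emph{Step 1: the linear problem.} Let $f$ satisfy \eqref{eq:bc}, with $f''=R_r$ on each gap. Consider the $2k$ affine equations in $(r,z)$ given by
\begin{equation}\label{eq:lin}
\int_a^b\psi_0^{-3}f\,y^i\,dy=0\qquad\text{for }i=0,1\text{ and each gap }(a,b).
\end{equation}

Let $\tau=0$, and consider a gap with $\nu$ free endpoints on which $f\not\equiv0$. By \eqref{eq:lin}, $f$ changes sign at least twice inside the gap. It also vanishes at $2-\nu$ endpoints. So $f''$ has at least $2-\nu$ distinct zeros inside the gap. Summing over the gaps gives $2k-m=d$ positive zeros.

The same count applies to the homogeneous system, in which the term $y^{j_d}$ is omitted. A non-zero polynomial with $d$ terms has at most $d-1$ positive zeros, so in that system $r=0$. Then $f$ is affine on each gap, and \eqref{eq:lin} gives $z=0$. Hence \eqref{eq:lin} has a unique solution for each $\tau$.

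Consider the solution for $\tau=0$. By Descartes' rule, the $d$ zeros found above are simple, they are the only positive zeros of $R_r$, and the coefficients of $R_r$ are non-zero and alternate. Their signs therefore spell $\sigma(w)$. By Rolle's theorem, $f$ has exactly $4-\nu$ zeros in each closed gap, and they are simple. Reading the signs of $R_r$ from the right, we see that $R_r<0$ on $K$, except possibly at the free points. At $y=0$ this uses the assumption on $j_0$.

We claim that the signs of $f$ inside each gap $(a,b)$ are $(+,-,+)$. If $\nu=2$, this holds because $f$ is convex. Otherwise, suppose that they are $(-,+,-)$ and, by symmetry, that $a$ is not free. Then $f''$ takes $(+,-)$ on $(a,b)$, and takes $(+,-,+)$ if $b$ is not free either. Since $f''(a)<0$, it changes sign more than $2-\nu$ times, a contradiction.

Thus $z>0$, and at every endpoint of a gap that is not free, the derivative of $f$ in the direction of the gap is positive. These properties, the sign pattern of $f$, and the signs of $R_r$ on $K$ and of its coefficients all persist for small $\tau>0$. Fix such a $\tau$, and let $(r^*,z^*)$ be the solution.

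\emph{Step 2: the nonlinear problem.} Write $\psi=\psi_{\epsilon,r}$. Let $f$ satisfy \eqref{eq:bc}, with $f''=\psi''/\delta_\epsilon$ on each gap, and put $\phi=\psi-\delta_\epsilon f$. Then $\phi$ is affine on the gaps, and
\[
\frac{\phi^{-2}-F_{\epsilon,r}}{2\delta_\epsilon}=\frac{\phi+\psi}{2\phi^2\psi^2}\,f.
\]
Let $T_\epsilon(r,z)\in\R^{2k}$ list the integrals of this function against $1$ and $y$ over the gaps. The map $T_\epsilon$ is continuous. It converges, locally uniformly, to the affine map in \eqref{eq:lin}, whose linear part $T$ is invertible. For small $\epsilon$, the map $v\mapsto v-T^{-1}T_\epsilon(v)$ therefore sends any given small ball around $(r^*,z^*)$ into itself. By Brouwer's theorem, $T_\epsilon$ has zeros converging to $(r^*,z^*)$.

At these zeros, $f$ converges in $C^2$ on each closed gap to the function of Step 1, and so has the same signs. Define $g$ by $g''=\phi^{-2}-F_{\epsilon,r}$, with $g=g'=0$ at $\min K$. Then $g=g'=0$ on $K$, and $g>0$ on the gaps. On the intervals of $K$ we have $\phi''=\psi''<0$. At each endpoint of a gap that is not free, $f'$ jumps up, so $\phi'$ jumps down. Hence $\phi$ is a profile with $S=K$.
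\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Necessity follows from Theorem \ref{thm:signs} and the remark after it. If $K=\{q\}$, then \eqref{eq:opt} holds for $\mu=\delta_q$, $\xi=t^2/4$ and $h^2=q((1-q)^{-2}-\frac12)$. If the last component of $K$ is an interval, we add a point of $(\max K,1)$ to $K$, and remove it by restriction before applying Lemma \ref{lem:transfer}. So we may use Lemma \ref{lem:prescribe}, with $j_i=i$.

Let $Q_r''=R_r$ and $Q_r(0)=Q_r'(0)=0$. Let $F_{\epsilon,r}$ be the Taylor polynomial of degree $\lceil\epsilon^{-1/2}\rceil$ of
\[
(2-t)^{-2}-2\epsilon\,(2-t)^{-3}Q_r(t).
\]
The coefficient of $t^j$ is $(j+1)2^{-j-2}\big(1+O(\epsilon(j+1))\big)$. So $F_{\epsilon,r}=\xi''$ for a polynomial model $\xi$ when $\epsilon$ is small. The truncation error is $o(\epsilon)$ in $C^2([0,1])$, so
\[
\psi_{\epsilon,r}=2-t+\epsilon Q_r+o(\epsilon)\quad\text{in }C^2([0,1]).
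\]
Lemma \ref{lem:prescribe} gives a profile with $S=K$. As $\epsilon\to0$, the slopes of $\phi$ and $\psi$ tend to $-1$, while $\phi(\omega)/(1-\omega)\to(2-\omega)/(1-\omega)>1$. Hence Lemma \ref{lem:transfer} applies with $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
The condition on subwords is necessary by Theorem \ref{thm:signs}. If $\alpha=\min\supp\mu>0$, then $g''>0$ on $[0,\alpha)$, and so $h>0$. Thus if $h=0$ and $w_0=\sI$, the support contains an interval at $0$. Then $\fd(0)\leq0$, which forces $s_3=-$.

We turn to sufficiency. Set $b_2=b_3=1$. Any small numbers $\Delta_3,\dots,\Delta_{D-1}$ determine positive $b_4,\dots,b_D$ close to $1$, through $b_{p+1}=(b_p^2-\Delta_p)/b_{p-1}$. A small multiple of such a model is RS, which settles the case $w=\sP$. If $w$ ends with $\sI$, then $\sigma(w\sP)$ is also a subword, because $s_D=+$. By restriction, we may therefore assume that $w$ ends with $\sP$ and $k\geq1$.

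Choose $K$ of type $w$, with $\min K=0$ if we want $h=0$, and $\min K>0$ otherwise. Choose positions $3+j_0<\dots<3+j_d=D$ at which $s_3\cdots s_D$ spells $\sigma(w)$. If $h=0$ and $w_0=\sI$, we can and do take $j_0=0$.

Differentiating \eqref{eq:syl} repeatedly shows that, for $j\leq D-3$, the coefficient of $t^j$ in $W_3$ is $\sum_{i\leq j}C_{ij}(b)\Delta_{3+i}$. Here the $C_{ij}$ are continuous in $b$, and $C_{jj}>0$. Let $C_j=C_{jj}(1,\dots,1)$. For $j<D-3$, set
\[
\Delta_{3+j}=\begin{cases}\epsilon^{D-3-j}\,r_i\,C_{D-3}/C_j&\text{if }j=j_i,\\ s_{3+j}\,\epsilon^{D-2-j}&\text{if }j\notin\{j_0,\dots,j_d\}.\end{cases}
\]
As $\epsilon\to0$, we have $b_p\to1$ and $\Delta_D=b_D^2\to1$. Hence
\[
W_3(\epsilon y)=C_{D-3}\,\epsilon^{D-3}\big(R_r(y)+o(1)\big)
\]
for bounded $r$ and $y$. So $F_{\epsilon,r}(y)=\xi''(\epsilon y)$ satisfies the hypotheses of Lemma \ref{lem:prescribe}, with $\psi_0=1$ and $\delta_\epsilon=C_{D-3}\epsilon^{D-1}/4$.

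We obtain a profile for $\xi''$ with $S=\epsilon K$. The last statement of that lemma gives $e_p=s_p$ for all $p$. The rescaling in Lemma \ref{lem:transfer} preserves these signs, which completes the proof.
\end{proof}

\section{Appendix}

We prove Lemma \ref{lem:profile} by a variational argument. It parallels the characterization of least squares convex regression in \cite{GJW}.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Minimize
\[
\mathcal{E}(\phi)=\int_J\Big(F\phi+\frac1\phi\Big)dx
\]
over positive concave functions on $(\alpha,\omega)$. Such a function satisfies $\phi\geq(\sup\phi)\operatorname{dist}(\cdot,\partial J)/|J|$, so $\mathcal{E}(\phi)$ controls $\sup\phi$. By compactness, Fatou's lemma and strict convexity, there is a unique minimizer $\phi$, and every minimizing sequence converges to it locally uniformly. Extend $\phi$ to $J$ by continuity.

The variations $\phi+\epsilon v$ and $(1\pm\epsilon)\phi$ show that
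\begin{equation}\label{eq:EL}
\int_J(F-\phi^{-2})v\,dx\geq0\quad\text{for all concave }v\geq0,\text{ with equality for }v=\phi.
\end{equation}
In particular, $\phi^{-2}$ is integrable. Let $g''=\phi^{-2}-F$ with $g(\alpha)=g(\omega)=0$. Taking $v$ in \eqref{eq:EL} to be the Green's function of $J$ with pole at $s$ gives $g(s)\geq0$. Writing $\phi$ as an affine function plus a superposition of Green's functions, the case of equality becomes
\[
\phi(\alpha)g'(\alpha)-\phi(\omega)g'(\omega)+\int g\,d(-\phi')=0.
\]
Each of the three terms is non-negative, so each vanishes.

Suppose that $\phi$ vanished at an endpoint. Then $g$ would be strictly convex nearby, and hence positive at nearby interior points. So $\phi$ would be affine there, and $\phi^{-2}$ would not be integrable. Thus $\phi>0$ on $J$ and $g'(\alpha)=g'(\omega)=0$, and we have a profile. Conversely, the same identities show that any profile satisfies \eqref{eq:EL}. It therefore minimizes $\mathcal{E}$, which gives uniqueness.

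For (1), on each component of $\{g>0\}$ the slope of $\phi$ is a value of $\psi'$, by Lemma \ref{lem:gap}. At the non-isolated zeros of $g$ we have $g''=0$, so $\phi=\psi$. Hence $\phi'=\psi'$ almost everywhere on $\{g=0\}$.

For (2), the $\phi_j$ are uniformly bounded, so they form a minimizing sequence for $\mathcal{E}$. They are decreasing and concave, so they are uniformly Lipschitz on compact subsets of $[\alpha,\omega)$, and converge uniformly there. The endpoints of $J$ belong to every $S_j$. Near any other point of $S$, the function $\phi$ is not affine, so neither is $\phi_j$ for large $j$.

For (3), part (1) shows that the $\phi_j$ are uniformly Lipschitz on all of $J$.
\end{proof}

\end{document}
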